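# Connectedness constraints over Euclidean spaces are Σ¹₁-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontchakov, Nenov, Pratt-Hartmann and Zakharyaschev proved that four quantifier-free spatial logics with connectedness are undecidable over the regular closed sets of the plane. For three of them they left decidability open in every dimension $n\ge3$. We prove that satisfiability in these three logics is $\Sigma^1_1$-complete in every dimension $n\ge2$, and that satisfiability in the fourth is $\Sigma^1_1$-complete in the plane. Together with their NP-completeness theorem, this determines the complexity of all four logics in all dimensions $n\ge 2$.

## 1. Introduction

A *region* of a space $X$ is a regular closed set, that is, the closure of an open set. The regions form a Boolean algebra $\mathsf{RC}(X)$, with
$$a+b=a\cup b,\qquad a\cdot b=\operatorname{cl}\operatorname{int}(a\cap b),\qquad -a=X\setminus\operatorname{int}a .$$
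For Boolean terms $\sigma,\tau$ we consider four kinds of atomic formulas:

- $\sigma=\tau$;
- $C(\sigma,\tau)$, meaning that $\sigma\cap\tau\neq\emptyset$;
- $c(\tau)$, meaning that $\tau$ is connected;
- $c^\circ(\tau)$, meaning that $\operatorname{int}\tau$ is connected.

The quantifier-free language $\mathcal Bc$ uses $=$ and $c$, and $\mathcal Bc^\circ$ uses $=$ and $c^\circ$. Adding $C$ gives $\mathcal Cc$ and $\mathcal Cc^\circ$. We write $\mathrm{Sat}(\mathcal L,n)$ for the set of $\mathcal L$-formulas satisfiable over $\mathsf{RC}(\mathbb R^n)$.

### Previous results

The best previous bounds known to me are those of Kontchakov, Nenov, Pratt-Hartmann and Zakharyaschev [1], and the ExpTime lower bound of Kontchakov, Pratt-Hartmann, Wolter and Zakharyaschev [2].

| Language | Dimension | Previously known | This paper |
|---|---|---|---|
| $\mathcal Bc,\ \mathcal Cc,\ \mathcal Cc^\circ$ | $n\ge3$ | ExpTime-hard [2]; decidability open [1] | $\Sigma^1_1$-complete |
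| $\mathcal Bc,\ \mathcal Cc,\ \mathcal Cc^\circ$ | $n=2$ | r.e.-hard [1] | $\Sigma^1_1$-complete |
| $\mathcal Bc^\circ$ | $n=2$ | r.e.-hard [1] | $\Sigma^1_1$-complete |
| $\mathcal Bc^\circ$ | $n\ge3$ | NP-complete [1] | — |

For $n\geq 3$, the undecidability results of [1] require regions with finitely many components, such as polyhedra. Lower bounds beyond the arithmetical hierarchy were known for full first-order languages of regions [3].

### New results

**Theorem 1.** The following problems are $\Sigma^1_1$-complete under many-one reductions:

**(a)** $\mathrm{Sat}(\mathcal Bc,n)$, $\mathrm{Sat}(\mathcal Cc,n)$ and $\mathrm{Sat}(\mathcal Cc^\circ,n)$, for every $n\ge2$;

**(b)** $\mathrm{Sat}(\mathcal Bc^\circ,2)$.

Hardness holds already for conjunctions of literals. For $\mathcal Cc$ and $\mathcal Cc^\circ$, four occurrences of the connectedness predicate suffice.

In particular, the three problems left open in [1] are undecidable. None of the problems in Theorem 1 is arithmetical, and the corresponding validity problems are $\Pi^1_1$-complete.

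The definition of connectedness for an unbounded closed set involves a universal set quantifier. The obvious upper bound for $\mathcal Cc$ is therefore only $\Sigma^1_2$. We obtain $\Sigma^1_1$ from the following theorem.

**Theorem 2.** Let $n\ge2$ and $\varphi\in\mathrm{Sat}(\mathcal Cc,n)$. There is a locally finite tiling of $\mathbb R^n$ by $n$-simplices with rational vertices such that $\varphi$ is satisfied by unions of tiles.

### Method and credit

We lift cyclic four-colourings of space to integer-valued levels, which serve as counters. A connected region of one colour lies on a single level, and this provides a zero test. The argument needs neither planarity nor any bound on the number of components.

Several devices come from [1]: cyclic colourings, the use of an auxiliary region to force each component of a region to meet a target, and the formulas that entail non-contact in Lemmas 7 and 8. Lifting circle-valued maps is Eilenberg's classical method [4]. The arithmetic coding of machines goes back to Minsky [5] and Conway [6].

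### Conventions

The empty set is connected. Auxiliary variables are fresh in each occurrence of an abbreviation. We use two elementary facts without comment:

- If $a\cdot b=0$, then $b\cap\operatorname{int}a=\emptyset$.
- If $\operatorname{int}a$ is connected, then so is every set between $\operatorname{int}a$ and $a$.

## 2. Undirected counter systems

Contact is symmetric, so we use a machine model whose steps can be taken in both directions. Its counters range over $\mathbb Z$. They can be tested for being zero, but not for being non-zero.

A *system* $S$ consists of:

- a finite set of states $Q=Q_0\cup Q_1$, where $Q_0\cap Q_1=\{e_0,e_1\}$ and $e_0\ne e_1$;
- subsets $Z_1,Z_2\subseteq Q$;
- a set of transitions $\Delta\subseteq Q\times\{-1,0,1\}^2\times Q$ that contains every $(q,0,q)$ and is closed under the reversal $(p,\delta,q)\mapsto(q,-\delta,p)$.

A *configuration* is a pair $(q,v)\in Q\times\mathbb Z^2$ such that $v_j=0$ whenever $q\in Z_j$. Configurations $(p,v)$ and $(q,v')$ are *adjacent* if $(p,v'-v,q)\in\Delta$.

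For $i\in\{0,1\}$, an *$i$-leg* is a finite walk in this graph that uses only states of $Q_i$, starts in state $e_i$, and ends at its first visit to state $e_{1-i}$. A *run* is an infinite walk from $(e_0,0)$ obtained by concatenating a 0-leg, a 1-leg, a 0-leg, and so on.

In Section 6 we will also need the following property:

$(*)$ Every $i$-leg visits a state outside $Q_{1-i}\cup Z_1\cup Z_2$.

**Lemma 3.** Every $\Sigma^1_1$ set many-one reduces to the problem of whether a system has a run. The systems produced by the reduction satisfy $(*)$.

*Proof.* By Kleene's normal form [7, Ch. 16], each $\Sigma^1_1$ set has the form $\{k:\mathcal T_k\text{ has an infinite branch}\}$ for a uniformly computable family of non-empty trees $\mathcal T_k\subseteq\mathbb N^{<\mathbb N}$. Fix $\mathcal T=\mathcal T_k$. Identify finite sequences with natural numbers by a computable bijection that sends the empty sequence to $0$.

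*Step 1: affine rules.* Effectively in $k$, construct a deterministic register machine with start state $e_1$ and unique halting state $e_0$ that behaves as follows on registers $(m,s,0,\dots,0)$. If the extended sequence $s'=s^\frown m$ lies in $\mathcal T$, it halts with registers $(0,s',0,\dots,0)$. Otherwise it runs forever.

Code register contents $(x_1,x_2,\dots)$ by $N=2^{x_1}3^{x_2}5^{x_3}\cdots$. The instructions become rules of the form
$$(p,\,at+b)\to(q,\,a't+b')\qquad(t\in\mathbb Z),$$
with $a,a'\ge1$. For the register with prime $\pi$:

- an increment becomes $(p,t)\to(q,\pi t)$;
- a conditional decrement becomes $(p,\pi t)\to(q,t)$, together with $(p,\pi t+b)\to(q',\pi t+b)$ for $0<b<\pi$.

Call these the *1-rules*. The two *0-rules* are $(e_0,t)\to(e_0,2t)$ and $(e_0,t)\to(e_1,t)$. Let $G_i$ be the undirected graph on pairs $(p,N)$, with $N\in\mathbb Z$, defined by the $i$-rules.

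In $G_0$, the vertex $(e_0,3^s)$ is connected to $(e_1,N)$ exactly when $N=2^m3^s$ for some $m\ge0$.

Under the 1-rules every pair has at most one successor, and $(e_0,N')$ has none. Hence the property "the forward orbit ends at $(e_0,N')$" is preserved along edges in both directions. So $(e_1,2^m3^s)$ is connected to $(e_0,N')$ in $G_1$ exactly when $s'=s^\frown m\in\mathcal T$ and $N'=3^{s'}$.

*Step 2: two counters.* Call the states of the machine *main*, and let $Z_2$ be the set of main states. Represent $(p,N)$ by the configuration $(p,(N-1,0))$. For each rule, add three new states $\alpha,\beta,\alpha'$ and the transitions
$$(p,(1-b,0),\alpha),\qquad(\alpha,(-a,1),\alpha),\qquad(\alpha,0,\beta),$$
$$(q,(1-b',0),\alpha'),\qquad(\alpha',(-a',1),\alpha'),\qquad(\alpha',0,\beta),$$
all regarded as undirected. Let $Z_1$ consist of the states $\beta$.

The loop at $\alpha$ connects exactly those configurations $(\alpha,v)$ that have the same value $I=v_1+av_2$. This class is adjacent to exactly one main configuration, the one representing $(p,I+b)$. It is adjacent to $(\beta,(0,t))$ exactly when $I=at$. The analogous statements hold for $\alpha'$. Thus two distinct main configurations are joined through the new states of a rule exactly when they are related by that rule, in one direction or the other.

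Subdivide each transition whose vector is not in $\{-1,0,1\}^2$ into allowed steps, using new states outside $Z_1\cup Z_2$. This does not change connectivity between the old configurations. Add all reversals and all $(q,0,q)$. Let $Q_1$ consist of the main states and the new states of the 1-rules. Let $Q_0$ consist of $e_0,e_1$ and the new states of the 0-rules.

The configuration $(e_0,0)$ represents $(e_0,3^0)$. By Step 1, the ends of the successive 1-legs of a run describe an infinite branch of $\mathcal T$. Conversely, an infinite branch gives a run by applying the rules forwards.

Finally, the first state other than $e_i$ on an $i$-leg is an $\alpha$, an $\alpha'$ or a subdivision state of an $i$-rule. This gives $(*)$. ∎

## 3. From models to runs

Fix a system $S$. A *type* is a pair $(q,\rho)\in Q\times(\mathbb Z/4)^2$ such that $\rho_j=0$ whenever $q\in Z_j$. We use the variables

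- $r^j_0,r^j_1,r^j_2,r^j_3$ and $z_j$, for $j\in\{1,2\}$;
- $g_i$, for $i\in\{0,1\}$;
- $a_{q,\rho}$, for each type $(q,\rho)$.

Let $m_i$ be the sum of the $a_{q,\rho}$ with $q\in Q_i$. The $\mathcal Cc$-formula $\Phi$ is the conjunction of the following literals, over all values of the indices.

**(1)** $r^j_0+r^j_1+r^j_2+r^j_3=1$.

**(2)** $\neg C(r^j_2,r^j_0)$ and $\neg C(r^j_1,r^j_3)$.

**(3)** $z_j\le r^j_0$ and $a_{q,\rho}\le r^j_{\rho_j}$; also $a_{q,\rho}\le z_j$ if $q\in Z_j$.

**(4)** $a_{e_0,0}\cdot z_1\cdot z_2\ne0$ and $g_i\ne0$.

**(5)** $\neg C(a_{p,\rho},a_{q,\rho'})$, unless some $(p,\delta,q)\in\Delta$ has $\delta\equiv\rho'-\rho\pmod 4$.

**(6)** $\neg C(a_{q,\rho},g_i)$ if $q\ne e_{1-i}$.

**(7)** $c(z_1)$, $c(z_2)$, $c(m_0+g_0)$ and $c(m_1+g_1)$.

Let $\Phi^\circ$ be $\Phi$ with $c^\circ$ in place of $c$. It entails $\Phi$.

A metric space $X$ has the *lifting property* if every continuous map $X\to\mathbb R^2\setminus\{0\}$ has a continuous real-valued argument. By covering space theory, every simply connected manifold has this property. In particular $\mathbb R^n$ has it.

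**Lemma 4.** Let $X$ have the lifting property. Let $r_0,\dots,r_3$ be closed sets covering $X$, with $r_0\cap r_2=r_1\cap r_3=\emptyset$. There is a locally finite family $(R_k)_{k\in\mathbb Z}$ of closed sets such that
$$r_\nu=\bigcup_{k\equiv\nu\ (\mathrm{mod}\ 4)}R_k,\qquad\text{and}\qquad R_k\cap R_l=\emptyset\ \text{ whenever }|k-l|\ge2 .$$

*Proof.* Let $d_\nu(x)$ be the distance from $x$ to $r_\nu$, taken to be $1$ if $r_\nu$ is empty. The continuous map $\gamma=(d_2-d_0,\ d_3-d_1)$ sends $r_0,r_1,r_2,r_3$ into the open right, upper, left and lower half-planes, respectively. So it never vanishes, and it has a continuous argument $\frac\pi2 f$. On $r_\nu$, the function $f$ takes values in $(\nu-1,\nu+1)+4\mathbb Z$. Put
$$R_k=r_{k\bmod4}\cap f^{-1}\big([k-1,k+1]\big)=r_{k\bmod4}\cap f^{-1}\big((k-1,k+1)\big).$$
These sets have the required unions. The first expression shows that they are closed and form a locally finite family. The second gives the disjointness. ∎

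**Lemma 5.** Let $X$ have the lifting property. Suppose that closed subsets of $X$ satisfy (1)–(7), with $+$ and $\cdot$ read as union and intersection. Then $S$ has a run. In particular, $S$ has a run if $\Phi$ is satisfiable over some $\mathsf{RC}(\mathbb R^n)$.

*Proof.* For $j=1,2$, Lemma 4 gives a family $(R^j_k)$. The set $r^j_0$ is the union of the locally finite family of disjoint closed sets $R^j_{4k}$. Since $z_j\subseteq r_0^j$ is connected, it lies in one of them. Shifting indices by a multiple of 4, we may assume $z_j\subseteq R^j_0$.

Whenever $(q,v\bmod4)$ is a type, put
$$A_{q,v}=a_{q,\,v\bmod4}\cap R^1_{v_1}\cap R^2_{v_2}.$$
These closed sets form a locally finite family. By (3), $a_{q,\rho}$ is the union of the $A_{q,v}$ with $v\equiv\rho$. Call $(q,v)$ *occupied* if $A_{q,v}\neq\emptyset$. We make three observations.

- *Occupied pairs are configurations.* If $q\in Z_j$, then $A_{q,v}\subseteq R^j_0\cap R^j_{v_j}$, so $|v_j|\le1$. Also $v_j\equiv0\pmod 4$, so $v_j=0$.
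- *The pair $(e_0,0)$ is occupied.* This follows from (4).
- *If $A_{p,v}$ meets $A_{q,v'}$, then $(p,v)$ and $(q,v')$ are adjacent.* By Lemma 4, $v'-v\in\{-1,0,1\}^2$. By (5), $v'-v\equiv\delta\pmod4$ for some $(p,\delta,q)\in\Delta$. Hence $v'-v=\delta$.

Let $(e_i,v)$ be occupied. Let $K$ be its component in the graph of occupied configurations with states in $Q_i$. We claim that $K$ contains a configuration with state $e_{1-i}$.

Suppose not. Let $F$ be the union of the sets $A_{q,v'}$ with $(q,v')\in K$. Let $F'$ be the union of $g_i$ and the remaining sets $A_{q,v'}$ with $q\in Q_i$. Both sets are closed and non-empty. They are disjoint, by the third observation and (6). Their union is $m_i+g_i$, which contradicts (7).

So from every occupied $(e_i,v)$ there is an $i$-leg ending at an occupied configuration. Starting at $(e_0,0)$ and iterating gives a run. ∎

## 4. From runs to models

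The *pixel* $(k,l)$ is the square $[k,k+1]\times[l,l+1]$, where $k,l\in\mathbb Z$. *Column $k$* consists of the pixels with first coordinate $k$. Every union of pixels is a region. Its interior is connected if its pixels are connected through shared edges.

**Lemma 6.** If $S$ has a run, then $\Phi^\circ$ is satisfied in $\mathbb R^2$ by unions of pixels.

*Proof.* Write each configuration of the run three times in succession, obtaining a walk $(q_k,v(k))_{k\ge0}$. Then $|v_j(k)|\le\lfloor k/3\rfloor$. Put $v(k)=0$ for $k<0$, and define
$$\lambda(k,l)=\max\Big(0,\Big\lfloor\frac{k-|l|}{2}\Big\rfloor\Big),\qquad h_j(k,l)=\max\big(-\lambda(k,l),\ \min(v_j(k),\lambda(k,l))\big).$$
Between intersecting pixels, $\lambda$ and $v_j$ each change by at most 1, and hence so does $h_j$. We have $h_j(k,0)=v_j(k)$. Moreover, $h_j(k,l)=0$ if $|l|\ge k$ or $v_j(k)=0$.

Let $U=\{(k,l):l\ge20(|k|+1)\}$. (The constant 20 matters only in Section 6.) Assign to the variables the unions of the following sets of pixels:
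$$\begin{aligned}
r^j_\nu&:\ \{(k,l): h_j(k,l)\equiv\nu \pmod 4\},\\
a_{q,\rho}&:\ \{(k,0):k\ge0,\ q_k=q,\ v(k)\equiv\rho\pmod 4\},\\
z_j&:\ U\cup\{(k,l):k,l\ge0,\text{ and either }k=0\text{ or }q_k\in Z_j\},\\
g_i&:\ U\cup\{(k,l):k,l\ge1,\ q_{k-1}=q_k=q_{k+1}=e_{1-i}\}.
\end{aligned}$$

Conditions (1)–(3) follow from the properties of $h_j$. The pixel $(0,0)$ and the set $U$ witness (4). Condition (5) holds because consecutive configurations are adjacent. Condition (6) holds because, in row 0, the pixel $(k,1)$ meets only the pixels in columns $k-1,k,k+1$.

The set $U$ is connected through edges, and hence so are $z_j$ and $g_i$. Consider a pixel $(k,0)$ of $m_i$. Either $q_k=e_{1-i}$, or position $k$ belongs to an $i$-leg. Indeed, the only other state of $Q_i$ that occurs in a $(1-i)$-leg is its final state $e_i$, which starts the next leg.

In both cases we can move along row 0, within $m_i$, to the middle of a triple of positions with state $e_{1-i}$. The pixel above it belongs to $g_i$. So $m_i+g_i$ has connected interior. ∎

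To pass to $\mathcal Bc$, let $\mathrm{Dis}(a,b)$ be the conjunction of $a=\sum_{\mu=1}^4a^\mu$, $b=\sum_{\nu=1}^4b^\nu$ and, for all $\mu,\nu$,
$$a^\mu\le u_{\mu\nu},\quad b^\nu\le u'_{\mu\nu},\quad c(u_{\mu\nu}),\quad c(u'_{\mu\nu}),\quad\neg c(u_{\mu\nu}+u'_{\mu\nu}).$$

**Lemma 7.** $\mathrm{Dis}(a,b)$ entails $a\cap b=\emptyset$. Conversely, if $a,b$ are disjoint unions of pixels, the auxiliary regions can be chosen to satisfy $\mathrm{Dis}(a,b)$.

*Proof.* Two intersecting connected sets have connected union. This gives the first claim.

For the converse, split $a$ and $b$ according to the four parity classes of $(k,l)$. Fix $\mu,\nu$. The pixels making up $a^\mu\cup b^\nu$ are pairwise disjoint, and so are the concentric squares of side $3/2$.

Define $\kappa:\mathbb R^2\to\mathbb R^2$ as follows. Outside these squares it is the identity. Inside each square it collapses the pixel to its centre and stretches the rest radially. Then $\kappa$ is a continuous proper, hence closed, surjection with connected fibres. Therefore preimages of connected sets are connected.

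Let $o=(\sqrt2,\sqrt3)$. Since $1,\sqrt2,\sqrt3$ are linearly independent over $\mathbb Q$, distinct pixel centres have distinct distances from $o$. No centre lies on the horizontal line through $o$. Choose $\varepsilon>0$ smaller than the distance from $o$ to every centre.

Let $F$ consist of the ray $o+[\varepsilon,\infty)\times\{0\}$ and, for each pixel of $a^\mu$, the shorter circular arc about $o$ from its centre to that ray. Define $F'$ in the same way, using $b^\nu$ and the opposite ray. These sets are connected and disjoint. They are closed because the family of arcs is locally finite.

Thus $\kappa^{-1}(F)\supseteq a^\mu$ and $\kappa^{-1}(F')\supseteq b^\nu$ are disjoint non-empty connected closed sets. They have connected open neighbourhoods with disjoint closures. Take these closures as $u_{\mu\nu}$ and $u'_{\mu\nu}$. ∎

**Proof of hardness in Theorem 1(a).** Let $\Phi'$ be the $\mathcal Bc$-formula obtained from $\Phi$ by replacing each $\neg C(a,b)$ with $\mathrm{Dis}(a,b)$.

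If $S$ has a run, then $\Phi$, $\Phi^\circ$ and $\Phi'$ have planar models, by Lemmas 6 and 7. The map $a\mapsto a\times\mathbb R^{n-2}$ preserves the Boolean operations and the truth values of all atomic formulas. So the three formulas have models in every dimension $n\geq2$.

Conversely, each of them entails $\Phi$, so any model yields a run by Lemma 5. Now apply Lemma 3. ∎

## 5. The upper bounds

### The languages with $c^\circ$

A *box* is a product of $n$ non-empty bounded open intervals with rational endpoints. The regions are exactly the closures of unions of boxes. We code the value of each variable $r$ by such a set $P_r$ of boxes.

Let $M_\tau$ be the set of boxes that meet $\tau$. Writing terms with $0$, $+$ and $-$ only, these sets are determined by arithmetical conditions:

- $M_0=\emptyset$, and $M_r$ consists of the boxes meeting a member of $P_r$;
- $M_{\sigma+\tau}=M_\sigma\cup M_\tau$;
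- $M_{-\tau}$ consists of the boxes that contain a box not in $M_\tau$.

The atomic formulas are arithmetical in these sets:

- $\sigma=\tau$ holds iff $M_\sigma=M_\tau$.
- By compactness, $C(\sigma,\tau)$ holds iff some cube $[-N,N]^n$ contains members of $M_\sigma\cap M_\tau$ of arbitrarily small diameter.
- The boxes contained in $\operatorname{int}\tau$ are those not in $M_{-\tau}$. The formula $c^\circ(\tau)$ holds iff any two of them are linked by a finite chain of such boxes, with consecutive boxes overlapping.

Quantifying existentially over the $P_r$ and $M_\tau$ shows that $\mathrm{Sat}(\mathcal Cc^\circ,n)$ is $\Sigma^1_1$. Hence so is $\mathrm{Sat}(\mathcal Bc^\circ,n)$.

### Proof of Theorem 2

Take a model of $\varphi$. For each false subformula $c(\tau)$, split $\tau$ into two disjoint non-empty closed sets. These two sets are regions. Let $A_1,\dots,A_m$ be the atoms of the finite Boolean algebra generated by these regions and the values of the variables of $\varphi$.

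We construct a tiling as in the theorem, with tiles labelled by $1,\dots,m$. Writing $B_i$ for the union of the tiles labelled $i$, we will ensure:

**(A)** $B_i\cap B_j\ne\emptyset$ iff $A_i\cap A_j\neq\emptyset$. In particular, each $B_i$ is non-empty.

**(B)** If $\bigcup_{i\in J}A_i$ is connected, then so is $\bigcup_{i\in J}B_i$.

This suffices. The Boolean isomorphism $A_i\mapsto B_i$ preserves the truth values of equalities and contacts. It preserves true subformulas $c(\tau)$ by (B), and false ones by (A) and the chosen splittings.

Every point $x$ has an open neighbourhood that meets only atoms containing $x$. For any open cover of a simplicial complex, there is a generalized barycentric subdivision whose closed vertex stars refine the cover [8, §16]. Apply this to a standard rational triangulation of $\mathbb R^n$. We obtain a locally finite triangulation with rational vertices such that any two atoms meeting the same closed vertex star intersect each other.

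*Claim.* For every $t\ge1$, a rational $n$-simplex $\sigma$ can be divided into $t$ connected pieces, each containing all vertices of $\sigma$. The pieces are unions of tiles in a finite tiling of $\sigma$ by rational $n$-simplices.

To see this, take for each facet $F$ of $\sigma$ equally spaced points $o_{F,0},\dots,o_{F,t}$ on the segment from the barycentre of $F$ to that of $\sigma$. The simplices
$$\operatorname{conv}\big(G\cup\{o_{F,s-1},o_{F,s}\}\big),\qquad G\text{ a facet of }F,\quad 1\le s\le t,$$
tile $\sigma$. Let piece $s$ be the union of those with index $s$. For fixed $F$ and $s$, these simplices share an edge. Since $n\ge2$, their union contains every vertex of $F$, and any two facets of $\sigma$ share a vertex. The claim follows.

Apply the claim to each $n$-simplex $\sigma$ of the triangulation, making one piece with label $i$ for each atom $A_i$ that meets $\sigma$.

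If $B_i$ meets $B_j$, then $A_i$ and $A_j$ meet $n$-simplices with a common vertex, so they intersect. Conversely, if $A_i\cap A_j$ has a point in $\sigma$, then both $B_i$ and $B_j$ contain the vertices of $\sigma$. This proves (A).

Suppose $\bigcup_{i\in J}A_i$ is connected. By local finiteness, the $n$-simplices meeting it have a connected intersection graph. In each of them, the pieces with labels in $J$ form a connected set containing all its vertices. Intersecting simplices share a vertex, so (B) follows. ∎

### The languages with $c$

By Theorem 2, $\varphi\in\mathrm{Sat}(\mathcal Cc,n)$ iff there is a family of rational $n$-simplices, with a subfamily for each variable, that is a locally finite tiling and defines a model of $\varphi$.

Being a locally finite tiling is arithmetical: the interiors are disjoint, each box meets finitely many tiles, and each rational point is covered. Terms are evaluated by set operations on subfamilies. Two terms are in contact iff a tile of one meets a tile of the other. A term is connected iff the intersection graph of its tiles is connected.

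All these conditions are arithmetical. So $\mathrm{Sat}(\mathcal Cc,n)$ and $\mathrm{Sat}(\mathcal Bc,n)$ are $\Sigma^1_1$. This completes the proof of Theorem 1(a).

## 6. Hardness for $\mathcal Bc^\circ$ in the plane

We now have to express the construction without $C$. We will confine all forbidden contacts to a closed set whose complement has the lifting property, and apply Lemma 5 in that complement.

When drawing consequences from formulas, we work on the sphere $S^2=\mathbb R^2\cup\{\infty\}$. Taking closures is a Boolean isomorphism $\mathsf{RC}(\mathbb R^2)\to\mathsf{RC}(S^2)$. It preserves the truth value of $c^\circ$, because deleting a point does not affect whether an open subset of $S^2$ is connected.

Given $x\in S^2$, identify $S^2\setminus\{x\}$ with the plane. For a loop $\ell$ avoiding $x$, let $W(\ell;p)$ be its winding number about $p$, with $W(\ell;x)=0$. This is a locally constant function of $p\in S^2\setminus\ell$.

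We use the following known fact (see [10]).

**Fact.** Suppose the complete graph $K_4$ is mapped continuously into the plane so that disjoint edges have disjoint images. Then some triangle has non-zero winding number about the fourth vertex.

Indeed, otherwise each triangle could be filled by a singular disc missing the fourth vertex. This would map the boundary of a tetrahedron into the plane with disjoint faces having disjoint images. The topological Radon theorem [9] says that no such continuous map exists.

### 6.1 Auxiliary formulas

Let $\mathrm{Far}(a,b)$ be the $\mathcal Bc^\circ$-formula stating that:

- $f_1,\dots,f_5$ are non-zero, have connected interiors and have pairwise zero products;
- $c^\circ(f_k+f_l)$ holds for all $k<l$ except $(k,l)=(1,2)$;
- $a\le f_1$ and $b\le f_2$.

This formula and the next lemma are from [1, §5.1]. We include a short proof.

**Lemma 8.** On $S^2$, $\mathrm{Far}(a,b)$ entails $a\cap b=\emptyset$. In $\mathbb R^2$, it can be satisfied whenever $a$ lies in a compact rectangle disjoint from $b$.

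*Proof.* Suppose $x\in f_1\cap f_2$. For $k\in\{1,3,4,5\}$ choose $p_k\in\operatorname{int}f_k$, and join $p_k$ to $p_l$ in $\operatorname{int}(f_k+f_l)$. This drawing of $K_4$ avoids $f_2$, hence $x$, and disjoint edges have disjoint images.

The triangle opposite $p_1$ misses the connected set $f_1$, which contains $p_1$ and $x$. For $k\ge3$, the triangle opposite $p_k$ misses the connected set $f_2+f_k$, which contains $p_k$ and $x$. So all four winding numbers vanish, contradicting the Fact.

For the second statement, let $f_1$ be the rectangle. Surround it by a thin rectangular annulus missing $b$, cut into three consecutive pieces $f_3,f_4,f_5$. Let $f_2$ be the closure of the outside. ∎

Next, with an auxiliary variable $g$, define
$$\mathrm{Step}(u,u'):\qquad g\ne0\ \wedge\ \mathrm{Far}(u,g)\ \wedge\ c^\circ(u+u'+g).$$

**Lemma 9.** If $\mathrm{Step}(u,u')$ holds on $S^2$, then every point of $\operatorname{int}u$ can be joined to a point of $\operatorname{int}u'$ by a path in $\operatorname{int}(u+u')$.

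*Proof.* Let $P$ be the component of $\operatorname{int}(u+u')$ containing the point. It is open and path-connected. Suppose it misses $\operatorname{int}u'$. Then it misses $u'$, so $\operatorname{cl}P\subseteq u$, and $\operatorname{cl}P$ misses $g$.

Put $O=\operatorname{int}(u+u'+g)$. Every point of $O\cap\operatorname{cl}P$ lies in $O\setminus g\subseteq\operatorname{int}(u+u')$, and hence in $P$. So $P$ is a non-empty clopen subset of the connected set $O$. But it misses the non-empty set $\operatorname{int}g\subseteq O$, a contradiction. ∎

Fix variables $T,B,H,H'$, shared by all the formulas below, and impose
$$T\ne0,\quad B\ne0,\quad T\cdot B=0,\quad c^\circ(T+B),\quad T\cdot H'=0,\quad\mathrm{Far}(H,-H').\tag{8}$$

The *ladder formula* $\mathrm{Lad}(a,b,w)$ has auxiliary variables $s_0,\dots,s_4$ and $u_0,\dots,u_4$. It states that:

- $T,B,s_0,\dots,s_4$ have pairwise zero products;
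- $c^\circ(T+s_k)$, $c^\circ(B+s_k)$ and $u_k\le s_k$ hold for each $k$;
- $\mathrm{Step}(u_k,u_l)$ holds for $(k,l)=(1,0),(1,2),(2,3),(3,4)$;
- $a\le u_1$, $b\le s_3$ and $s_0+s_4\le w$.

**Lemma 10.** On $S^2$, (8) and $\mathrm{Lad}(a,b,w)$ entail $a\cap b\subseteq w\cup T\cup B$.

*Proof.* Suppose $x\in a\cap b$ lies outside $w\cup T\cup B$. Choose an open disc $N$ about $x$ that misses this closed set, and choose $p_1\in N\cap\operatorname{int}u_1$.

By Lemma 9 there are points $p_k\in\operatorname{int}u_k$ for $k=0,2,3,4$, and paths $p_kp_{k+1}$ in $\operatorname{int}(s_k+s_{k+1})$ for $0\le k\le3$. Choose $t\in\operatorname{int}T$ and $t'\in\operatorname{int}B$. Choose paths $tp_k$ in $\operatorname{int}(T+s_k)$, paths $t'p_k$ in $\operatorname{int}(B+s_k)$, and a path $tt'$ in $\operatorname{int}(T+B)$.

Paths with no common endpoint are disjoint. All the paths avoid $x$, because $x\in s_1\cap s_3$ and each of the sums omits $s_1$ or $s_3$. We compute winding numbers in $S^2\setminus\{x\}$.

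Given $0\le k\le3$, choose $j\in\{1,3\}\setminus\{k,k+1\}$. The connected set $B+s_j$ contains $x$ and $t'$, and it misses the triangle $tp_kp_{k+1}$. The same argument applies with $T$ and $B$ exchanged. Hence
$$W(tp_kp_{k+1};t')=W(t'p_kp_{k+1};t)=0.\tag{9}$$

Let $l\notin\{k,k+1\}$. Moving along $t'p_l$ and $tp_l$ respectively, we see that both triangles in (9) have winding number zero about $p_l$. As 1-chains,
$$[tt'p_k]-[tt'p_{k+1}]=[t'p_kp_{k+1}]-[tp_kp_{k+1}].$$
Therefore
$$W(tt'p_k;p_l)=W(tt'p_{k+1};p_l)\qquad\text{for }l\notin\{k,k+1\}.\tag{10}$$

The triangles $tt'p_0$ and $tt'p_4$ miss $N$, so both have winding number zero about $p_1$. Moving along $p_1p_2$ gives $W(tt'p_0;p_2)=0$. Now (10), applied once and twice respectively, gives
$$W(tt'p_1;p_2)=0,\qquad W(tt'p_2;p_1)=0 .$$
Together with (9) for $k=1$, this contradicts the Fact for the vertices $t,t',p_1,p_2$. ∎

Finally, let $\mathrm{Sep}(a,b,w)$ be
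$$a\cdot H'\le\sum_{\mu=1}^4a^\mu\ \ \wedge\ \ b\cdot H'\le\sum_{\nu=1}^4b^\nu\ \ \wedge\ \ \bigwedge_{\mu,\nu}\mathrm{Lad}(a^\mu,b^\nu,w).$$
By (8), $H\subseteq\operatorname{int}H'$, and $H$ misses $T$. A point of $a\cap b\cap H$ thus lies in both $a\cdot H'$ and $b\cdot H'$. By Lemma 10, (8) and $\mathrm{Sep}(a,b,w)$ entail
$$a\cap b\cap H\subseteq w\cup B.\tag{11}$$

### 6.2 The reduction

Let $S$ satisfy $(*)$. Introduce variables $w_0,\dots,w_3$, and put $E_i=B+w_i$ for $i=0,1$. Below, $\alpha,\beta,\gamma$ range over $\{0,1,2,3\}$. The $\mathcal Bc^\circ$-formula $\Psi$ is the conjunction of the following.

**(i)** The conjuncts (3), (4) and (8); the conjuncts (7) with $c^\circ$ in place of $c$; and $r^j_0+\dots+r^j_3+B=1$.

**(ii)** $c^\circ(E_0)$, $c^\circ(E_1)$, $c^\circ(-(E_0+E_1))$, $z_j\cdot E_0=0$ and $(m_i+g_i)\cdot E_i=0$.

**(iii)** $\mathrm{Sep}(w_\alpha,w_\beta,w_\gamma)$ for all distinct $\alpha,\beta,\gamma$.

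**(iv)** For each conjunct $\neg C(a,b)$ of $\Phi$, with fresh variables $a_\alpha,b_\beta$:
$$a\le H,\qquad a=\sum_\alpha a_\alpha,\qquad b=\sum_\beta b_\beta,\qquad \mathrm{Sep}(a_\alpha,b_\beta,w_\gamma)\ \text{ whenever }\gamma\notin\{\alpha,\beta\}.$$

**Lemma 11.** If $\Psi$ is satisfiable over $\mathsf{RC}(\mathbb R^2)$, then $S$ has a run.

*Proof.* Transfer the model to $S^2$. Put $D_i=S^2\setminus E_i$ and $D=D_0\cup D_1$.

We first show that $D$ has the lifting property. Every component of the complement of a non-empty connected closed subset of $S^2$ is simply connected [11]. So a continuous map $D\to\mathbb R^2\setminus\{0\}$ has a continuous argument on $D_0$ and another on $D_1$. The set $D_0\cap D_1=\operatorname{int}(-(E_0+E_1))$ is connected. On it, the two arguments differ by a constant multiple of $2\pi$. After adjusting one of them, they combine to a continuous argument on $D$.

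We now check the hypotheses of Lemma 5 for the intersections of the regions with $D$. Condition (1) holds because $B$ misses $D$, and (3) is inherited. By (ii), the interiors of $z_j$ and $m_i+g_i$ lie in $D$. This gives (4) and (7).

Let $\neg C(a,b)$ be a conjunct of $\Phi$, and suppose $x\in a\cap b\cap D$. Then $x\in H\setminus B$, and $x\in a_\alpha\cap b_\beta$ for some $\alpha,\beta$. By (iv) and (11), $x$ lies in at least two of the $w_\gamma$. By (iii) and (11), it lies in all four. So $x\in E_0\cap E_1$, contrary to $x\in D$.

Thus (2), (5) and (6) also hold in $D$, and Lemma 5 gives a run. ∎

**Lemma 12.** If $S$ has a run, then $\Psi$ is satisfiable over $\mathsf{RC}(\mathbb R^2)$.

*Proof.* *Step 1: compressing the pixel model.* Start with the model of Lemma 6. The map
$$\theta(x,y)=\frac{(x,y)}{1+|x|}$$
is a homeomorphism from $\mathbb R^2$ onto the strip $\Omega=(-1,1)\times\mathbb R$, and it sends vertical lines to vertical lines.

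Replace each region $a$ by $\operatorname{cl}\theta(a)$. The new region has interior $\theta(\operatorname{int}a)$, and its intersection with $\Omega$ is $\theta(a)$. Sums, products and interior-connectedness are preserved. Put
$$T=[-1,1]\times[8,\infty),\qquad B=\mathbb R^2\setminus\big((-1,1)\times(-8,\infty)\big),$$
$$H=[0,1]\times[-1,1],\qquad H'=[-\tfrac14,2]\times[-2,2].$$
Then (i) holds, using Lemma 8 for $\mathrm{Far}(H,-H')$.

In each conjunct $\neg C(a,b)$ of $\Phi$, the first argument is one of $r^j_1$, $r^j_2$, $a_{q,\rho}$. Its pixels satisfy $|l|\le k$, so $\theta$ maps them into $H$. Thus $a\le H$.

*Step 2: the regions $w_\gamma$.* Using $(*)$, choose pairwise disjoint sets $K_0,\dots,K_3$ of integers such that:

- each $K_\gamma$ consists of one integer $\le-2$ and infinitely many positive integers;
- distinct members of $K_0\cup\dots\cup K_3$ differ by at least 3;
- for $i=0,1$ and positive $k\in K_i$, we have $q_k\notin Q_i\cup Z_1\cup Z_2$.

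The *bar* of $k$ is the part of the $\theta$-image of column $k$ with $|y|\le8$. Let $w_\gamma$ be the closure of the union of the bars of the members of $K_\gamma$. The first bar lies in $x\le-\frac12$, and the bars accumulate only at $x=1$.

Each bar shares its bottom edge with $B$, so $c^\circ(E_i)$ holds. The complement of $E_0\cup E_1$ is connected through its part above $y=8$. The set $\theta(U)$ lies in $y\ge10$. Together with the choice of $K_0$ and $K_1$, this gives the zero products in (ii). So (ii) holds.

For $\alpha=1,2,3$, let $V_\alpha$ be the union of the columns $k-1,k,k+1$ with $k\in K_\alpha$. Let $V_0$ be the union of all other columns. Then $V_\alpha$ is disjoint from the columns in $K_\gamma$ whenever $\gamma\neq\alpha$. In (iv), put
$$a_\alpha=a\cdot\operatorname{cl}\theta(V_\alpha),\qquad b_\beta=b\cdot\operatorname{cl}\theta(V_\beta).$$

Every remaining conjunct now has the form $\mathrm{Sep}(a,b,w_\gamma)$, where $a,b\subseteq\operatorname{cl}\Omega$ and the three sets $a,b,w_\gamma$ are pairwise disjoint within $\Omega$. Fix one such conjunct.

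*Step 3: satisfying* $\mathrm{Sep}$. Let $J$ range over the closed intervals of the $x$-axis between consecutive bars of $w_\gamma$. The bars and the rectangles $J\times[-2,2]$ cover $H'\cap\Omega$.

The parts of $a$ and $b$ in $J\times[-2,2]$ are disjoint compact subsets of the interior of $J\times[-3,3]$. Choose a square grid, depending on $J$, so fine that the closed squares meeting the first part are disjoint from those meeting the second, and all these squares lie in that interior. Divide the squares into the four parity classes of the grid.

Let $a^\mu$ be the closure of the union, over all $J$, of the squares of class $\mu$ meeting the first part. Define $b^\nu$ in the same way from the second part. The two inequalities in $\mathrm{Sep}$ hold.

Fix $\mu,\nu$. For each $J$, the squares of $a^\mu$ and $b^\nu$ are finitely many and pairwise disjoint. Cut $J\times[-8,8]$ into three vertical strips. There is a homeomorphism, supported in $J\times[-3,3]$, that moves the squares of $a^\mu$ into the left strip and those of $b^\nu$ into the right strip. To obtain it, take a homeomorphism moving the centres to distinct interior points of the required strips, and precompose it with one that shrinks the squares sufficiently towards their centres.

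Give the preimages of the three strips the colours $1,2,3$, from left to right. Give the left half of each bar colour 4 and the right half colour 0. We obtain consecutive strips coloured $4,0,1,2,3,4,0,\dots$, each sharing its top edge with $T$ and its bottom edge with $B$.

Let $s_k$ be the closure of the union of the strips of colour $k$. Put
$$u_k=s_k\cdot\big([-1,1]\times[-\eta_k,\eta_k]\big),\qquad(\eta_0,\dots,\eta_4)=(4,3,4,5,6).$$
All conjuncts of $\mathrm{Lad}(a^\mu,b^\nu,w_\gamma)$ other than the Step formulas hold by construction.

For each required $\mathrm{Step}(u_k,u_l)$ we have $\eta_k<\eta_l$. Take $g=[-1,1]\times[\eta_l,\infty)$. By Lemma 8, $\mathrm{Far}(u_k,g)$ can be satisfied. Each truncated strip of $u_k$ shares a side with a truncated strip of $u_l$, and each truncated strip of $u_l$ shares its top edge with $g$. So $c^\circ(u_k+u_l+g)$ holds. ∎

Lemmas 3, 11 and 12 show that $\mathrm{Sat}(\mathcal Bc^\circ,2)$ is $\Sigma^1_1$-hard. With the upper bound of Section 5, this proves Theorem 1(b). ∎

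## References

1. R. Kontchakov, Y. Nenov, I. Pratt-Hartmann, M. Zakharyaschev. Topological logics with connectedness over Euclidean spaces. *ACM Trans. Comput. Log.* 14(2) (2013), article 13. Section numbers refer to arXiv:1110.4034.
2. R. Kontchakov, I. Pratt-Hartmann, F. Wolter, M. Zakharyaschev. Spatial logics with connectedness predicates. *Log. Methods Comput. Sci.* 6(3:7) (2010).
3. Y. Nenov, I. Pratt-Hartmann. On the computability of region-based Euclidean logics. *Proc. CSL 2010*.
4. S. Eilenberg. Transformations continues en circonférence et la topologie du plan. *Fund. Math.* 26 (1936).
5. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
6. J. H. Conway. Unpredictable iterations. *Proc. 1972 Number Theory Conference*, Boulder.
7. H. Rogers. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill, 1967.
8. J. R. Munkres. *Elements of Algebraic Topology*. Addison-Wesley, 1984.
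9. E. G. Bajmóczy, I. Bárány. On a common generalization of Borsuk's and Radon's theorem. *Acta Math. Acad. Sci. Hungar.* 34 (1979).
10. E. Alkin, A. Miroshnikov. On winding numbers of almost embeddings of $K_4$ in the plane. arXiv:2501.15642.
11. M. H. A. Newman. *Elements of the Topology of Plane Sets of Points*. Cambridge University Press, 1964.
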